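\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\def\real{\mathbb{R}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Maximal functions associated to log-concave measures]{Sharp lower bounds for maximal functions associated to log-concave measures in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Criado and Sj\"ogren showed that the weak $L^p$ constant of the centred maximal operator grows exponentially with the dimension when $p<2$ and the measure is uniform on the Euclidean ball. We prove the lower bound $c_p\exp(c(2-p)^3n)$, $1\le p<2$, for every isotropic log-concave measure on $\real^n$, with no symmetry assumption. Isotropy can be replaced by the condition that a fixed proportion of the covariance eigenvalues are comparable. The range of $p$, the power $3$ and the condition on the covariance are all best possible. For isotropic measures we also find the optimal range of $p$ in terms of an entropy parameter, which links the case of the ball with that of the Gaussian measure.
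\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\real^n$, and write $B(x,R)$ for the Euclidean ball of centre $x$ and radius $R$. On the support of $\mu$, the centred maximal function of $f$ is
\[
M_\mu f(x)=\sup_{R>0}\frac1{\mu(B(x,R))}\int_{B(x,R)}|f|\,d\mu .
\]
We are interested in the smallest constants for which
\[
\sup_{\lambda>0}\lambda\,\mu(\{M_\mu f>\lambda\})^{1/p}\le c_{\mu,p}\|f\|_{L^p(\mu)},\qquad
\|M_\mu f\|_{L^p(\mu)}\le C_{\mu,p}\|f\|_{L^p(\mu)} .
\]
By the Besicovitch covering theorem and interpolation, they are at most exponential in $n$, for $p\ge1$ and $p>1$ respectively.

For Lebesgue measure and $p>1$, E.M. Stein proved that the corresponding constants stay bounded as $n\to\infty$; see \cite{SS}. Finite measures behave differently. For bounded, radially decreasing densities, exponential growth was established by J.M. Aldaz \cite{A1} when $p=1$, and by A. Criado \cite{C} and Aldaz and J. P\'erez L\'azaro \cite{AP1} when $p$ is close to $1$. Criado and P. Sj\"ogren \cite{CS} then obtained it for all $p<\infty$ for the Gaussian measure, and for all $p<2$ for the uniform measure $\nu_n$ on the unit ball. They also showed that $M_{\nu_n}$ has dimension-free bounds on radially decreasing functions if $p>2$. Further results on radial measures can be found in \cite{AP2}, \cite{CSo} and \cite{A2}.

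These exponential lower bounds depend on rotational invariance, which reduces the measure of a ball to an integral in one variable. Outside the radial setting, the closest work we know is that of Wang, Yu, Zhang, Zhang and Zhao \cite{W}. They prove that the ball averages of a Gaussian measure on a Hilbert space are uniformly bounded on $L^p$ exactly when the number of covariance eigenvalues in a dyadic interval is bounded. We know of no earlier exponential lower bound that covers all isotropic convex bodies, even for $p=1$.

Here we show that the theorem of \cite{CS} on the ball holds, in its whole range $p<2$, for every log-concave measure with a fixed proportion of comparable covariance eigenvalues. Moreover, the ball has the smallest exponential rate in this class, up to a factor that does not depend on $p$.

The proof never computes the measure of a ball. The operator $M_\mu$ dominates a reversible Markov operator with short Gaussian steps, and we run two optimally coupled copies of the corresponding chain. A good $L^p$ bound forces the speed at which they approach each other to decay like $(p-1)^j$ in the number $j$ of steps. On the other hand, the hypothesis on the covariance keeps this speed large for a long time. The second fact uses the solution of the slicing problem by B. Klartag and J. Lehec \cite{KL}.

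We state the results in Section 2 and collect the tools in Section 3. The main theorem is proved in Section 4, and exponents $p\ge2$ are treated in Section 5. Section 6 gives the examples that show optimality.

\section{Statements of results}

By a log-concave measure we mean a probability measure $d\mu=e^{-V}dx$ with $V:\real^n\to(-\infty,\infty]$ convex. It is isotropic if it has mean $0$ and covariance matrix $I$. For a positive definite matrix $\Sigma$, let $d(\Sigma)$ be the largest number of its eigenvalues, counted with multiplicity, that lie in one interval $[a,2a]$. We put $d(\mu)=d(\Cov\mu)$, so that $d(\mu)=n$ in the isotropic case.

\begin{teo}\label{main}
For each $0<\eta\le1$ there is a constant $c(\eta)>0$ such that every log-concave measure $\mu$ on $\real^n$ with $d(\mu)\ge\eta n$ satisfies
\[
c_{\mu,p}\ge\frac{2-p}{16}\,\exp\big(c(\eta)(2-p)^3n\big),\qquad 1\le p<2 .
\]
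\end{teo}

This applies, for instance, to the uniform measure on any convex body in isotropic position. The case $\mu=\nu_n$ gives Theorem 2.1 of \cite{CS}. The same measure shows that neither the range of $p$ nor the power $3$ can be improved.

\begin{prop}\label{ball}
There is an absolute constant $C$ such that, for $1<p\le2$,
\[
C_{\nu_n,p}\le C_p\,n^3\exp\big(C(2-p)^3n\big).
\]
\end{prop}

The condition on the covariance cannot be weakened either.

\begin{prop}\label{laplace}
Every positive definite $n\times n$ matrix $\Sigma$ is the covariance of a log-concave measure $\mu$ such that $C_{\mu,p}\le C_p\,n^{3/2}\exp(C_p\,d(\Sigma))$ for all $1<p<\infty$.
\end{prop}

Since $c_{\mu,p}\le C_{\mu,p}$, these three statements have the following consequence.

\begin{coro}
Let $1<p<2$, let $\Sigma_n$ be a positive definite $n\times n$ matrix for each $n$, and put
\[
\ell_p=\liminf_{n\to\infty}\frac1n\log\inf\{c_{\mu,p}:\ \mu\text{ log-concave},\ \Cov\mu=\Sigma_n\}.
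\]
Then $\ell_p>0$ if and only if $\liminf d(\Sigma_n)/n>0$. In that case $\ell_p/(2-p)^3$ lies between two positive constants independent of $p$.
\end{coro}

To go beyond $p=2$ one must measure how far $\mu$ is from being uniform. For a log-concave measure $e^{-V}dx$ with mean $0$, define
\[
\theta(\mu)=\frac1n\int\big(V(x)-V(0)\big)\,d\mu(x).
\]
This number belongs to $[0,1]$ and is invariant under invertible linear maps. It equals $0$ for uniform measures, $1/2$ for Gaussian measures and $1/\alpha$ for densities proportional to $\exp(-\|x\|^\alpha)$, whatever the norm.

\begin{teo}\label{theta}
Let $0\le\theta\le1$ and $1\le p<\infty$ satisfy
\begin{equation}\label{range}
2(1-\theta)(p-1)<p .
\end{equation}
There are $a>1$ and $c>0$, depending only on $p$ and $\theta$, such that $c_{\mu,p}\ge c\,a^n$ for every isotropic log-concave measure $\mu$ on $\real^n$ with $\theta(\mu)\ge\theta$.
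\end{teo}

If $\theta\ge1/2$, then \eqref{range} always holds. Thus the exponential growth for all finite $p$, found in \cite{CS} for the Gaussian measure, extends to all isotropic log-concave measures with $\theta(\mu)\ge1/2$. For smaller $\theta$ the range is again optimal.

\begin{prop}\label{thetasharp}
Let $0\le\theta<1/2$, and let $\nu_{n,\theta}$ be the probability measure on the unit ball with density proportional to $e^{-\theta(n-1)|x|}$. Then $\theta(\nu_{n,\theta})\to\theta$ as $n\to\infty$, and $C_{\nu_{n,\theta},p}\le C_p\,n^3$ whenever \eqref{range} fails.
\end{prop}

\begin{xrem}
Our value of $c(\eta)$ is very small, and we do not determine its true order as $\eta\to0$. The proofs use the fact that the balls are Euclidean. We have not been able to decide whether Theorem \ref{main} has an analogue for the balls of an arbitrary norm.
\end{xrem}

\section{Notations and technical lemmas}

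The letters $c,C$ stand for positive absolute constants unless a dependence is indicated, and $1/p+1/p'=1$. We write $h$ for differential entropy, $D(\cdot\,\|\,\cdot)$ for relative entropy, and $G$ for a standard Gaussian vector independent of everything else. For a vector-valued $f$, $|\nabla f|$ is the Hilbert--Schmidt norm.

A log-concave measure $\nu=e^{-U}dx$ on $\real^m$ satisfies
\begin{equation}\label{info}
\inf U\le h(\nu)=\int U\,d\nu\le\inf U+m,\qquad \Var_\nu U\le m;
\end{equation}
see \cite{BM} and \cite{FMW}. In view of \eqref{info}, the slicing theorem \cite{KL} can be stated as
\begin{equation}\label{slicing}
\big|h(\nu)-\tfrac12\log\det\Cov\nu\big|\le Cm .
\end{equation}
We also need McCann's displacement convexity \cite{Mc}. It says that if $\mu$ is log-concave and $(Y,Y')$ is an optimal coupling for the quadratic cost, then the relative entropy with respect to $\mu$ of the law of $(1-\delta)Y+\delta Y'$ is convex in $\delta\in[0,1]$.

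The first lemma reduces matters to strong type constants.

\begin{lema}\label{weak}
If $1\le p<q<\infty$, then $c_{\mu,p}\ge\frac{q-p}{q2^q}\,C_{\mu,q}$.
\end{lema}

\begin{proof}
We have $\mu(\{M_\mu f>\lambda\})\le(2c_{\mu,p}/\lambda)^p\int_{|f|>\lambda/2}|f|^pd\mu$. Integration in $\lambda$ gives $C_{\mu,q}^q\le\frac{q2^q}{q-p}c_{\mu,p}^p$. Now take $p$th roots and use $C_{\mu,q}\ge1$.
\end{proof}

Let $\mu$ be log-concave and $t>0$. Define
\[
e^{-W(x)}=\int e^{-|x-y|^2/2t}d\mu(y),\qquad d\mu_x(y)=e^{W(x)-|x-y|^2/2t}d\mu(y),
\]
and $Af(x)=A_tf(x)=\int f\,d\mu_x$. A Gaussian is a superposition of characteristic functions of concentric balls, so $|Af|\le M_\mu f$.

The probability measure $\mu_x$ is more log-concave than a Gaussian with covariance $tI$. It therefore satisfies the Poincar\'e and Talagrand inequalities (see \cite{BL} and \cite[Chapter 22]{V})
\begin{equation}\label{PT}
\Var_{\mu_x}f\le t\int|\nabla f|^2d\mu_x,\qquad \mathcal W_2(\nu,\mu_x)^2\le2t\,D(\nu\|\mu_x),
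\end{equation}
where $\mathcal W_2$ is the quadratic Wasserstein distance. Differentiation shows that $\mu_x$ has mean $x-t\nabla W(x)$ and covariance $tI-t^2\nabla^2W(x)$. Hence $0\le\nabla^2W\le I/t$, and
\begin{equation}\label{KL}
D(\mu_x\|\mu_{x'})=\frac{|x-x'|^2}{2t}-Q(x,x'),
\end{equation}
where $Q(x,x')=W(x')-W(x)-\langle\nabla W(x),x'-x\rangle\ge0$.

Let $\pi$ be the log-concave probability measure proportional to $e^{-W}\mu$, and let $(\cdot,\cdot)$ be the scalar product of $L^2(\pi)$. The probability measure
\[
dP(x,y)=d\pi(x)\,d\mu_x(y)
\]
is proportional to $e^{-|x-y|^2/2t}d\mu(x)d\mu(y)$. This kernel is symmetric and positive definite. Thus $A$ is a self-adjoint Markov operator on $L^2(\pi)$, with $0\le A\le I$.

\begin{lema}\label{grad}
Let $f$ be a smooth Lipschitz map from $\real^n$ to a Euclidean space. Then
\[
t\int|\nabla Af|^2d\pi\le(f,(I-A^2)f)\le t\int|\nabla f|^2d\pi ,
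\]
and the Lipschitz constant of $Af$ is at most that of $f$.
\end{lema}

\begin{proof}
We may assume that $f$ is scalar. The vector $t\nabla Af(x)$ is the covariance of $f(y)$ and $y$ under $\mu_x$, and $\Cov\mu_x\le tI$. So \eqref{PT} gives
\[
t|\nabla Af(x)|^2\le\Var_{\mu_x}f\le tA(|\nabla f|^2)(x).
\]
This proves the last assertion, and the first follows by integrating against $\pi$.
\end{proof}

The next lemma transfers our hypothesis from $\mu$ to $\pi$, uniformly in $t$.

\begin{lema}\label{spectrum}
If $\Cov\mu$ has at least $\eta n$ eigenvalues in $[1,2]$, then $\Cov\pi$ has at least $\eta n/3$ eigenvalues in $[1/L,L]$, where $L=e^{C/\eta}$.
\end{lema}

\begin{proof}
Let $X$ have law $\mu$. The density of $X+\sqrt tG$ is proportional to $e^{-W}$. By Jensen's inequality and \eqref{info},
\[
-\log\int e^{-W}d\mu\le\E W(X)\le\E W(X+\sqrt tG)\le\inf W+n .
\]
Therefore $\pi\le e^n\mu$. The same inequality holds for the marginals $\pi_E$ and $\mu_E=e^{-U}dx$ on a subspace $E$. It follows that
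\[
h(\pi_E)\ge\inf U-n\ge h(\mu_E)-2n.
\]
From $2U((x+x_0)/2)\le U(x)+U(x_0)$ we get $\int e^{-U/2}dx\le2^ne^{\inf U/2}$, and so
\[
h(\pi_E)\le\int U\,d\pi_E\le2\log\int e^{U/2}d\pi_E\le\inf U+4n\le h(\mu_E)+4n .
\]
By \eqref{slicing}, $\log\det\Cov\pi_E$ and $\log\det\Cov\mu_E$ differ by at most $Cn$.

Let $\lambda_i$ and $\lambda_i^0$ be the eigenvalues of $\Cov\pi$ and $\Cov\mu$, in decreasing order. Maximising over subspaces of dimension $j$, we find
\[
\Big|\sum_{i\le j}\log\lambda_i-\sum_{i\le j}\log\lambda^0_i\Big|\le Cn\qquad\text{for every } j.
\]
Suppose that $\lambda_i^0\in[1,2]$ for $a<i\le a+d$, where $d\ge\eta n$. For at least $d/3$ of these indices $i$, both $(a,i]$ and $[i,a+d]$ contain at least $d/3$ integers. The averages of $\log\lambda_l$ over these two ranges of $l$ then have modulus at most $C/\eta$, and $\log\lambda_i$ lies between them.
\end{proof}

\section{General log-concave measures}

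Call a pair of random vectors $(X_0,X_0')$ \emph{admissible} if both have law $\pi$ and the joint law is unchanged when they are swapped. Such a pair starts a Markov chain: given the past up to time $j$, let $(X_{j+1},X'_{j+1})$ be the optimal coupling of $\mu_{X_j}$ and $\mu_{X'_j}$ for the quadratic cost. This coupling is unique and depends measurably on $(X_j,X_j')$; see \cite[Chapters 5 and 9]{V}. All the pairs $(X_j,X_j')$ are then admissible. With respect to the joint filtration $(\mathcal F_j)$, each component is a stationary Markov chain with transition operator $A$. We set
\[
\Delta_j=X_j-X_j',\qquad g_j=\E|\Delta_j|^2,\qquad K_j=\E\,Q(X_j,X_j')\ge0 .
\]
Admissibility gives
\[
K_j=\E\langle\nabla W(X_j),\Delta_j\rangle=\tfrac12\E\langle\nabla W(X_j)-\nabla W(X_j'),\Delta_j\rangle .
\]
Also, $\E[\Delta_{j+1}|\mathcal F_j]=\Delta_j-t(\nabla W(X_j)-\nabla W(X'_j))$. Together with \eqref{PT} and \eqref{KL}, this yields
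\begin{equation}\label{contr}
g_j-4tK_j\le\E\big|\E[\Delta_{j+1}|\mathcal F_j]\big|^2\le g_{j+1}\le g_j-2tK_j .
\end{equation}
So $K_j$ measures the speed at which the two chains approach each other. Theorem \ref{main} comes from comparing the following two estimates of this speed.

\begin{prop}\label{recursion}
For every admissible initial pair, $1<p<\infty$, $0\le\delta\le1$ and $j\ge0$,
\[
\log C_{\mu,p}\ge\delta\Big(\frac{K_{j+1}}p-\frac{K_j}{p'}\Big)-\frac{\delta^2g_0}t .
\]
\end{prop}

\begin{prop}\label{speed}
There are $L,\Gamma\ge1$, depending only on $\eta$, with the following property. Suppose that $\Cov\mu$ has at least $\eta n$ eigenvalues in $[1,2]$, and let $t=1/(\Gamma k_0)$, where $k_0$ is a positive integer. Then there are an admissible initial pair and an integer $k\ge k_0$ such that
\[
g_0\le2Ln,\qquad K_0\le n,\qquad \frac1k\sum_{j=0}^{k-1}K_j\ge\frac{\eta n}{96}.
\]
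\end{prop}

\begin{proof}[Proof that Propositions \ref{recursion} and \ref{speed} imply Theorem \ref{main}]
Dilating $\mu$ does not change $c_{\mu,p}$ or $C_{\mu,p}$, so we may assume that Proposition \ref{speed} applies. Let $1<p<2$, and put
\[
\varepsilon=\frac1p-\frac1{p'}=\frac{2-p}p,\qquad k_0=\Big\lceil\frac{192}{\varepsilon\eta}\Big\rceil.
\]
Averaging the inequality of Proposition \ref{recursion} over $0\le j<k$, we get
\[
\log C_{\mu,p}\ge\frac\delta k\Big(\varepsilon\sum_{j<k}K_j-K_0\Big)-\frac{\delta^2g_0}t
\ge\delta n\Big(\frac{\varepsilon\eta}{192}-\frac{2L\delta}t\Big).
\]
Take $\delta=\varepsilon\eta t/(768L)$. Since $t\ge\varepsilon\eta/(193\Gamma)$, we obtain
\[
\log C_{\mu,p}\ge c(\eta)(2-p)^3n,\qquad 1<p<2.
\]
The theorem now follows from Lemma \ref{weak} with $q=(p+2)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recursion}]
Put $Y=X_{j+1}$ and $\tilde Y=(1-\delta)X_{j+1}+\delta X'_{j+1}$, and let $\rho$ be the law of $\tilde Y$. We first show that
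\begin{equation}\label{rho}
D(\rho\|\pi)\le\delta K_j+\frac{\delta^2g_j}{2t}.
\end{equation}
Condition on $(X_j,X_j')=(x,x')$, and let $\nu$ be the conditional law of $\tilde Y$. For a probability measure $\xi$ and a point $z$, the definition of $\mu_z$ gives
\[
H(\xi,z):=D(\xi\|\mu)+\int\frac{|y-z|^2}{2t}d\xi(y)=D(\xi\|\mu_z)+W(z).
\]
Write $u=x'-x$ and $z=x+\delta u$. By displacement convexity and the convexity of $|\cdot|^2$,
\[
H(\nu,z)\le(1-\delta)H(\mu_x,x)+\delta H(\mu_{x'},x')=(1-\delta)W(x)+\delta W(x').
\]
The mean of $\nu$ is $z-t\big((1-\delta)\nabla W(x)+\delta\nabla W(x')\big)$, and $\langle\nabla W(x'),u\rangle\ge\langle\nabla W(x),u\rangle$. Hence
\[
H(\nu,x)-H(\nu,z)=\frac{\delta^2|u|^2}{2t}+\frac\delta t\int\langle y-z,u\rangle\,d\nu(y)
\le\frac{\delta^2|u|^2}{2t}-\delta\langle\nabla W(x),u\rangle .
\]
Adding the two inequalities, we find
\[
D(\nu\|\mu_x)\le\delta Q(x,x')+\frac{\delta^2|u|^2}{2t}.
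\]
The averages of $\nu$ and $\mu_x$ over $(x,x')$ are $\rho$ and $\pi$. So \eqref{rho} follows from the joint convexity of relative entropy.

Next, let $X$ be a new random vector whose conditional law given $(Y,\tilde Y)$ is $\mu_Y$. Then $X$ has law $\pi$. Let $\tilde P$ be the law of $(X,\tilde Y)$. Since $P$ is symmetric, the chain rule, convexity and \eqref{KL} give
\begin{equation}\label{tildeP}
D(\tilde P\|P)\le D(\rho\|\pi)+\E\,D(\mu_Y\|\mu_{\tilde Y})\le D(\rho\|\pi)+\frac{\delta^2g_{j+1}}{2t}.
\end{equation}
Our test function is $f=(d\rho/d\mu)^{1/p}$. With $w=d\pi/d\mu$, the functions $f$ and $w^{1/p'}$ have norm $1$ in $L^p(\mu)$ and $L^{p'}(\mu)$ respectively. Thus
\[
C_{\mu,p}\ge\int w^{1/p'}Af\,d\mu=\int w(x)^{-1/p}f(y)\,dP(x,y).
\]
We apply the Gibbs inequality $\log\int e^\phi dP\ge\int\phi\,d\tilde P-D(\tilde P\|P)$. Since $\log w+W$ is constant, the result is
\[
\log C_{\mu,p}\ge\frac1p\Big(D(\rho\|\pi)+\E W(Y)-\E W(\tilde Y)\Big)-D(\tilde P\|P).
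\]
Finally, $\tilde Y=Y-\delta\Delta_{j+1}$ and $\nabla^2W\le I/t$, so that
\[
\E W(Y)-\E W(\tilde Y)\ge\delta K_{j+1}-\frac{\delta^2g_{j+1}}{2t}.
\]
It remains to insert \eqref{tildeP} and then \eqref{rho}, and to use $g_{j+1}\le g_j\le g_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{speed}]
We proceed in five steps.

\medskip
\noindent\textsc{Step 1: choice of the time scale.}
Take $L$ from Lemma \ref{spectrum}, and let $\beta=\eta/612$ and $J=\lceil1/\beta\rceil$. Let $\Lambda\ge1/\beta$ be an even integer depending only on $\eta$, to be fixed in Step 2, and put $\Gamma=L\Lambda^{2J}$. Denote the eigenvalues of $\Sigma=\Cov\pi$ by $\lambda_i$.

For $k=k_0\Lambda^{2l-1}$, $l=1,\dots,J$, and $\tau=kt$, the intervals $[\tau/\Lambda,\Lambda\tau)$ are disjoint subsets of $(0,1/L)$. Fix $l$ such that the interval contains at most $\beta n$ of the $\lambda_i$. Let $E$ be the span of the eigenvectors with $\lambda_i\ge\Lambda\tau$, and let $r=\dim E$. We write $\iota$ for the identity map of $\real^n$ and $f$ for the orthogonal projection onto $E$.

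Consider the positive semidefinite form
\[
\mathcal E(\phi,\psi)=2(\phi,(I-A^k)\psi),\qquad \mathcal E(\phi)=\mathcal E(\phi,\phi)=\E|\phi(X_k)-\phi(X_0)|^2.
\]
Since $k$ is even, we have for $0\le a\le1$
\begin{equation}\label{scalar}
k\,a^{k-2}(1-a^2)\le2(1-a^k)\le k(1-a^2).
\end{equation}
By the spectral theorem and Lemma \ref{grad},
\begin{equation}\label{energy}
\mathcal E(\phi)\le\tau\int|\nabla\phi|^2d\pi .
\end{equation}
We also have $\mathcal E(\phi)\le2\Var_\pi\phi$ for scalar $\phi$. Applying these bounds to the coordinates in $E^\perp$, we get
\begin{equation}\label{perp}
\mathcal E(\iota-f)\le\sum_{\lambda_i<\Lambda\tau}\min(\tau,2\lambda_i)\le3\beta n\tau .
\end{equation}

\medskip
\noindent\textsc{Step 2: the chain moves almost freely along $E$.}
Put $v=\mathcal E(f)$, so that $v\le\tau r$. We claim that, for a suitable $\Lambda$,
\begin{equation}\label{free}
v\ge\tau(r-\beta n).
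\end{equation}
The map $F=A^{k/2}f:\real^n\to E$ is smooth and $1$-Lipschitz. Lemma \ref{grad}, \eqref{scalar} and the inequality $(1-a^{k/2})^2\le1-a^k$ give
\[
\int|\nabla F|^2d\pi\le\frac1t(f,A^{k-2}(I-A^2)f)\le\frac v\tau,\qquad
\int|f-F|^2d\pi\le\frac v2\le\tau n .
\]
Define $\Phi=\iota+\sqrt\Lambda\,(f-F)$. This map preserves each translate of $E$ and is injective there, because $F$ is $1$-Lipschitz.

Let $b_1,\dots,b_r$ be the complex eigenvalues of the restriction of $\nabla F(x)$ to $E$. Then $|b_i|\le1$ and $\sum\operatorname{Re}b_i\le(r+|\nabla F|^2)/2$. Since $1+\sqrt\Lambda s\ge\Lambda^{s/4}$ for $0\le s\le2$,
\[
|\det\nabla\Phi|\ge\prod_i\big(1+\sqrt\Lambda(1-\operatorname{Re}b_i)\big)\ge\Lambda^{(r-|\nabla F|^2)/8}.
\]
Therefore
\[
h(\Phi(X_0))\ge h(\pi)+\tfrac18(r-v/\tau)\log\Lambda.
\]
On the other hand, $\Sigma\ge\Lambda\tau I$ on $E$, and so $\E|\Sigma^{-1/2}(\Phi(X_0)-\E X_0)|^2\le4n$. Gaussians maximise entropy for a given second moment. With \eqref{slicing}, this gives
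\[
h(\Phi(X_0))\le\tfrac12\log\det\Sigma+Cn\le h(\pi)+Cn .
\]
Hence $r-v/\tau\le Cn/\log\Lambda$, and \eqref{free} holds once $\log\Lambda\ge C/\beta$.

\medskip
\noindent\textsc{Step 3: the two chains have similar increments.}
Let $S=\sum_{j<k}K_j$. We show that, for any admissible initial pair,
\begin{equation}\label{incr}
\E|\Delta_k-\Delta_0|^2\le4tS+48\beta n\tau .
\end{equation}
Consider the sum of martingale differences
\[
N=\sum_{j<k}\big(f(X_{j+1})-Af(X_j)\big).
\]
By Lemma \ref{grad}, $\E|N|^2=k(f,(I-A^2)f)\le\tau r$. Moreover,
\begin{align*}
\E\langle f(X_k)-f(X_0),N\rangle&=\sum_{j<k}(f,A^{k-1-j}(I-A^2)f)\\
&=v-(f,(I-A)(I-A^k)f)\ge v-tn .
\end{align*}
Using \eqref{free} and $t\le\tau/\Lambda\le\beta\tau$, we obtain
\[
\E|f(X_k)-f(X_0)-N|^2\le\tau r-v+2tn\le3\beta n\tau .
\]
Together with \eqref{perp}, this gives $\E|X_k-X_0-N|^2\le6\beta n\tau$. The same holds for the second chain and its sum $N'$.

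Now $N-N'$ is the sum of the martingale differences $f(\Delta_{j+1}-\E[\Delta_{j+1}|\mathcal F_j])$. So \eqref{contr} implies $\E|N-N'|^2\le2tS$, and \eqref{incr} follows.

\medskip
\noindent\textsc{Step 4: the initial pair.}
Let $X_0$ have law $\pi$, put $Z=X_0+\sqrt LG$, and let $X_0'$ be a conditionally independent copy of $X_0$ given $Z$. This pair is admissible.

The map $z\mapsto\E[X_0|Z=z]$ has derivative $\Cov(X_0|Z=z)/L$. This matrix lies between $0$ and $I$, by \eqref{PT} with $\pi$ and $L$ in place of $\mu$ and $t$. The map $q(x)=\E[X_0'|X_0=x]$ is the convolution of the previous one with the law of $\sqrt LG$. Hence $0\le\nabla q\le I$ and
\[
\int|\nabla q|^2d\pi\le\int\tr\nabla q\,d\pi=\frac{\E\big|X_0-\E[X_0|Z]\big|^2}L=\frac{g_0}{2L}\le\sum_i\frac{\lambda_i}{\lambda_i+L}.
\]
The last inequality compares $\E[X_0|Z]$ with the best affine estimator of $X_0$. In particular, $g_0\le2Ln$.

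At least $\eta n/3$ of the $r$ eigenvalues belonging to $E$ are at most $L$, by Lemma \ref{spectrum}. The eigenvalues belonging to $E^\perp$ contribute at most $\beta n+n/\Lambda$ to the last sum. Thus \eqref{energy} gives
\begin{equation}\label{q}
\mathcal E(q)\le\tau(r-\eta n/6+2\beta n).
\end{equation}
Since $(I-A)\iota=t\nabla W$, we also have $tK_0=(\iota-q,(I-A)\iota)$. The Cauchy--Schwarz inequality, the bound $I-A\le I-A^2$ and Lemma \ref{grad} then show that $K_0\le n$.

\medskip
\noindent\textsc{Step 5: conclusion.}
By symmetry and the Markov property,
\[
\E\langle\Delta_0,\Delta_0-\Delta_k\rangle=2\E\langle X_0-X_0',X_0-X_k\rangle=\mathcal E(\iota-q,\iota).
\]
Since $\mathcal E(\iota)\ge v$, it follows from \eqref{free} and \eqref{q} that
\[
2\mathcal E(\iota-q,\iota)\ge\mathcal E(\iota)-\mathcal E(q)\ge(\eta/6-3\beta)n\tau .
\]
Combining this with \eqref{contr} and \eqref{incr}, we get
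\begin{align*}
4tS\ge g_0-g_k&=2\E\langle\Delta_0,\Delta_0-\Delta_k\rangle-\E|\Delta_k-\Delta_0|^2\\
&\ge(\eta/6-51\beta)n\tau-4tS .
\end{align*}
As $51\beta=\eta/12$ and $\tau=kt$, this says that $S\ge k\eta n/96$.
\end{proof}

\begin{xrem}
Some of the tools above are standard in other subjects. The measures $\mu_x$, and the conditioning in Step 4, are those of Eldan's stochastic localisation \cite{E}. The contraction $\mathcal W_2(\mu_x,\mu_{x'})\le|x-x'|$ is known from the analysis of the proximal sampler \cite{CCSW}. Estimating operator norms through entropy is a classical duality, see \cite{CC}, and Step 3 is a martingale approximation for reversible chains in the manner of \cite{KV}.
\end{xrem}

\section{Measures that are far from uniform}

The argument of this section is independent of the previous one. The test function is a dilate of the density times a Gaussian factor, as in the Appell transform for the heat equation.

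\begin{proof}[Proof of Theorem \ref{theta}]
Condition \eqref{range} is open in $p$. By Lemma \ref{weak}, it therefore suffices to bound $C_{\mu,p}$ from below for $p>1$. Put
\[
\kappa=\frac p2-(1-\theta)(p-1)>0,\qquad \lambda=\min\Big(p-1,\frac\kappa{6p}\Big),\qquad u=\frac{\lambda^2}2 .
\]
Let $I_0=\int e^{-u|x|^2}d\mu$ and $d\rho=I_0^{-1}e^{-u|x|^2}d\mu$. Then $I_0\ge e^{-un}$ and $\int|x|^2d\rho\le n$. Define
\[
Z(x,s)=\int e^{-s|x-y|^2}d\mu(y),\qquad m(x,s)=-s\,\partial_s\log Z(x,s).
\]
Jensen's inequality gives $Z(x,1)\ge e^{-|x|^2-n}$. By \eqref{info} and \eqref{slicing}, the density of $\mu$ is at most $C^n$, so $Z(x,S)\le C^nS^{-n/2}$. Therefore
\[
\int_1^S\!\!\int m(x,s)\,d\rho(x)\,\frac{ds}s\ge\frac n2\log S-Cn .
\]
Taking $S=e^{C/\lambda}$, we can fix $s\in[1,S]$ with $\int m(x,s)\,d\rho\ge(1/2-\lambda)n$.

Let $\delta=u/(ps)$ and $b=1-\delta$, and note that $\delta\le\lambda\le1/12$. Define $f$ by
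\[
f(by)=\exp\big(-sb\delta|y|^2+V(by)-V(y)\big)
\]
if $V(y)<\infty$, and $f(by)=0$ otherwise. We have
\[
|x-by|^2+b\delta|y|^2=b|x-y|^2+\delta|x|^2.
\]
This identity and the convexity of $\log Z$ in $s$ give
\[
A_{1/(2s)}f(x)=b^ne^{-s\delta|x|^2}\frac{Z(x,bs)}{Z(x,s)}\ge b^ne^{-s\delta|x|^2+\delta m(x,s)} .
\]
By Jensen's inequality for $\rho$,
\begin{equation}\label{num}
\|M_\mu f\|_{L^p(\mu)}^p\ge b^{np}I_0\exp\big(p\delta n(1/2-\lambda)\big).
\end{equation}

We now estimate the norm of $f$. With $U=V-V(0)$, convexity gives $V(by)-V(y)\le-\delta U(y)$. The variance bound in \eqref{info}, applied to the measures proportional to $e^{-\alpha U}\mu$, shows that the second derivative of $\alpha\mapsto\log\int e^{-\alpha U}d\mu$ is at most $n$ for $\alpha\ge0$. Hence
\[
\int e^{-\lambda U}d\mu\le e^{-\lambda\theta n+\lambda^2n/2}.
\]
Let $\sigma=(p-1)\delta/\lambda$, which lies in $[\delta,1)$. Since $b\ge1-\sigma$, H\"older's inequality yields
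\begin{align*}
\|f\|_{L^p(\mu)}^p&\le b^n\int e^{-bu|y|^2-\sigma\lambda U}d\mu\le b^nI_0^{1-\sigma}e^{\sigma(-\lambda\theta n+\lambda^2n/2)}\\
&\le b^nI_0\exp\big((p-1)\delta n(\lambda-\theta)\big).
\end{align*}
Divide \eqref{num} by this and use $\log b\ge-\delta(1+\lambda)$. The result is
\[
p\log C_{\mu,p}\ge\delta n(\kappa-3p\lambda)\ge\frac{\kappa u}{2pS}\,n . \qedhere
\]
\end{proof}

\section{The unit ball and products of exponential measures}

\begin{proof}[Proof of Propositions \ref{ball} and \ref{thetasharp}]
We treat the two together, with $\nu_{n,0}=\nu_n$, and we may assume $n\ge2$. After multiplication by a constant, the measure is $d\nu=m(\rho)\,d\rho\,d\omega$ in polar coordinates. Here $d\omega$ is normalised surface measure and $m(\rho)=(\rho e^{-\theta\rho})^{n-1}$, $0<\rho\le1$. For $\rho\le r\le1$,
\begin{equation}\label{m}
(\rho/r)^{n-1}\le m(\rho)/m(r)\le(\rho/r)^{(1-\theta)(n-1)} .
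\end{equation}
So the mass concentrates at the unit sphere, and $\theta(\nu_{n,\theta})\to\theta$.

Fix $x=r\omega$ and $R>0$. A point $\rho\omega'$ belongs to $B(x,R)$ exactly when
\[
|\omega-\omega'|^2<v(\rho):=\frac{R^2-(r-\rho)^2}{r\rho}.
\]
Put $\psi(v)=v(1-v/4)$ on $[0,2]$, and extend $\psi$ by $0$ to the left and by $1$ to the right. By the standard estimate for spherical caps, the measure of this set of $\omega'$ lies between $cn^{-1/2}\Psi(\rho)$ and $\Psi(\rho)$, where $\Psi(\rho)=\psi(v(\rho))^{(n-1)/2}$.

Let $r\le\rho_0\le1$ with $v(\rho_0)>0$, and let $0\le\rho_0-\rho\le\min(R,\rho_0)/n$. Then $m(\rho)\ge m(\rho_0)/e$. Considering $\rho\ge r$ and $\rho<r$ separately, one also sees that $v(\rho)\ge(1-n^{-2})v(\rho_0)$. Therefore
\begin{equation}\label{den}
\nu(B(x,R))\ge cn^{-3/2}\min(R,\rho_0)\,m(\rho_0)\Psi(\rho_0).
\end{equation}

We claim that
\begin{equation}\label{claim}
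\Psi(\rho)\le T\,\Psi(r)\big(m(r)/m(\rho)\big)^{1/p'},\qquad 0<\rho<r .
\end{equation}
In Proposition \ref{thetasharp} we take $T=1$. In Proposition \ref{ball} we take $T=e^{2\varepsilon^3n}$, where $\varepsilon=1-2/p'=(2-p)/p$. There we may assume $\varepsilon\le1/16$, since otherwise the bound coming from Besicovitch's theorem suffices.

To prove the claim, write $\rho/r=b=e^{-s}$, and assume $v(\rho)>0$. The function $\log\psi$ is concave in $\log v$. Its slope $\gamma$ at $v(r)$ satisfies $0\le\gamma\le\max(0,1-v(r)/4)$. Thus
\[
\frac2{n-1}\log\frac{\Psi(\rho)}{\Psi(r)}\le\gamma\log\frac{v(\rho)}{v(r)}\le\gamma\Big(s-\frac{(1-b)^2}{v(r)}\Big).
\]
The right-hand side is at most $s$. By \eqref{m}, this proves \eqref{claim} when \eqref{range} fails, that is, when $p'\le2(1-\theta)$.

For Proposition \ref{ball} we need the bound $(1-\varepsilon)s+4\varepsilon^3$ instead. It is clear if $v(r)\ge4\varepsilon$. Otherwise $(1-b)^2<v(r)<1/4$, so that $s\le2(1-b)$ and
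\[
\varepsilon s-\frac{(1-b)^2}{v(r)}\le2\varepsilon(1-b)-\frac{(1-b)^2}{4\varepsilon}\le4\varepsilon^3 .
\]
The claim follows.

Let $F(\rho,\cdot)$ be the centred maximal function over spherical caps of $f(\rho\,\cdot)$. This operator has weak type $(1,1)$ constant $O(n)$, by \cite{K} and \cite{L}, and hence $L^p$ norm at most $C_pn$. Using \eqref{claim}, and \eqref{den} with $\rho_0=\max(r,\rho)$, we see that $m(r)^{1/p}M_\nu f(r\omega)$ is at most
\[
Cn^{3/2}\,T\,\sup_{R>0}\int_{\{0<\rho<1,\ |\rho-r|<R\}}\Big(\frac1R+\frac1{\max(r,\rho)}\Big)m(\rho)^{1/p}F(\rho,\omega)\,d\rho .
\]
The one-dimensional maximal theorem and Hardy's inequalities finish the proof.
\end{proof}

For the last example we dominate ball averages by the operators $A_t$. For Lebesgue measure, comparisons with the heat kernel go back to \cite{SS}.

\begin{lema}\label{dom}
If $\mu$ is log-concave with support $\real^n$ and $f\ge0$, then
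\[
M_\mu f(x)\le\sqrt{12}\,\sup_{t>0}\big(1+n+t|\nabla W(x)|^2\big)^{1/2}A_tf(x),
\]
where $W$ depends on $t$ as in Section 3.
\end{lema}

\begin{proof}
Let $T(y)=|x-y|^2/2$. By Pr\'ekopa's theorem, $\phi(u)=\mu(\{T\le u\})$ is log-concave, and it is strictly increasing for $u>0$. Given $u_0>0$, we can thus choose $t>0$ so that $\phi(u)e^{-u/t}$ is maximal at $u_0$.

The function $t^{-1}e^{W(x)}\phi(u)e^{-u/t}$ is the density of the sum of $T$, taken under $\mu_x$, and an independent exponential variable of mean $t$. By \eqref{PT}, the variance of this sum is at most $t^2\sigma^2$, where $\sigma^2=1+n+t|\nabla W(x)|^2$. The maximum of such a density is at least $1/(\sqrt{12}\,t\sigma)$. Hence
\[
\frac1{\phi(u_0)}\int_{T\le u_0}f\,d\mu\le\frac{e^{u_0/t-W(x)}}{\phi(u_0)}A_tf(x)\le\sqrt{12}\,\sigma A_tf(x). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{laplace}]
We may assume that $\Sigma$ is diagonal, with entries $2a_i^2$. Put $d=d(\Sigma)$, and let $\mu$ have density proportional to $\exp(-\sum|x_i|/a_i)$. After rescaling the coordinates, $A_t$ is the tensor product of the corresponding operators for $d\mu_1=\frac12e^{-|x|}dx$ on $\real$, with parameters $s_i=t/a_i^2$.

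For the parameter $s$, the kernel with respect to $\mu_1$ is $k_s(x,y)=e^{W_s(x)-(x-y)^2/2s}$. The function $W_s$ is even, with $|W_s'|\le1$ and $0\le W_s''\le1/s$. So $s|W_s'(x)|\le m:=\min(|x|,s)$. The factor in parentheses in Lemma \ref{dom} is therefore at most
\[
3n\prod_{i\in J}(1+m_i^2/s_i),\qquad J=\{i:s_i\ge1\},\quad m_i=\min(|x_i|,s_i).
\]
As $t$ varies, $J$ takes at most $n+1$ values. We fix $J$, consider only the corresponding $t$, and treat the two groups of variables in turn.

\medskip
\noindent\textsc{Variables in $J$.}
For $s_0\ge1$, let
\[
k^*(x,y)=\sup_{s\ge s_0}(1+m^2/s)^{1/2}k_s(x,y).
\]
We claim that this kernel has norm at most $1+C_p/s_0$ on $L^p(\mu_1)$.

If $|x|\le\sqrt{s_0}$, we use Jensen's inequality $W_s(x)\le(x^2+2)/2s$ to get $k^*\le1+C(1+x^2)/s_0$. This part of the operator has norm at most $1+C_p/s_0$.

Now let $|x|>\sqrt{s_0}$, so that $m\ge\sqrt{s_0}$. Integrating over the unit interval that starts at a point $y$ and is directed towards $x$, we find
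\[
e^{-W_s(x)}\ge ce^{-|y|-(x-y)^2/2s}.
\]
We use this for the given $y$, and also for the point between $0$ and $x$ at distance $m$ from $x$. It follows that $k_s\le C\min(e^{|y|},e^{|x|-m/2})$. With $u=|x|-|y|$,
\[
e^{-|x|/p}k_s(x,y)e^{-|y|/p'}\le C\min\big(e^{-u/p},e^{u/p'-m/2}\big)\le Ce^{-c_p(m+|u|)} .
\]
Since $m^2/s\le m$, Schur's test bounds this part of the operator by $C_p/s_0$. The claim is proved.

In the $i$th variable we may take $s_0=\max_{l\in J}a_l^2/a_i^2$. The reciprocals of these numbers add up to at most $2d$. So the variables in $J$ contribute a positive operator that is independent of $t$ and has norm at most $e^{C_pd}$.

\medskip
\noindent\textsc{The other variables.}
For $s<1$ and $f\ge0$ on $\real$, put $\tilde f(x)=e^{-|x|/p}f(x)$. Then
\[
e^{-|x|/p}\int k_s(x,y)f(y)\,d\mu_1(y)\le e^{\sqrt s}\,\E\big[\tilde f(x+\sqrt sG)\,e^{\sqrt s|G|}\big].
\]
Apply this in each variable outside $J$, and then use H\"older's inequality with $q=(1+p)/2$. Since $\sum_{i\notin J}\sqrt{s_i}\le Cd$, we obtain the majorant $e^{C_pd}(H_t\tilde f^q)^{1/q}$. Here $\tilde f$ carries the weights of all these variables, and $H_t$ is the heat semigroup acting on them in their original scale. The operator $\sup_tH_t$ is bounded on $L^{p/q}(dx)$ with a constant depending only on $p$; see \cite[Chapter III]{S}.

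Composing the two estimates and summing over the possible sets $J$ completes the proof.
\end{proof}

\end{document}
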